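# How Many Global Unitaries Are Needed to Give Every State Non-Zero Quantum Discord?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every two-qubit zero-discord state other than the maximally mixed one is known to acquire discord under some global unitary, chosen according to the state. We determine, in all finite dimensions, the least number of unitaries that can be fixed in advance for this purpose. It is four for two qubits, three for a measured qutrit paired with a qubit, two for two qutrits and for the remaining systems containing a qubit, and one in all other cases. We also determine how much discord can be produced when the measured subsystem is the smaller one and has large dimension. The maximum over a unitary orbit is, up to a factor tending to one, an explicit function of the spectrum. A single fixed gate attains it, up to the same factor, on all zero-discord states at once. For two qubits we give an explicit optimal set of four gates and apply it to remote state preparation.

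## I. Introduction

Quantum discord [1] measures the correlations that are lost when one part of a composite system is measured. It can be present in separable states and has been linked to several information processing tasks [2], including remote state preparation [3]. A global unitary can change it, which raises the question of which states stay classical under every such operation. For entanglement, the corresponding absolutely separable states fill a neighbourhood of the maximally mixed state [4].

For discord, Mukherjee, Paul and Karmakar [5] showed that the maximally mixed state is the only absolute zero-discord state of two qubits. The same statement was obtained by Luc [6]. In [5] the unitary is selected from a table of twenty cases, after a local change of basis that depends on the state.

Several related results are known. Almost all states are discordant [7], and the discord that two-qubit gates produce from their best classical inputs has been studied in [8]. Streltsov *et al.* [9] bounded the discord on a unitary orbit from above by the purity. Random states in large dimension hide their correlations from local measurements [10,11], which leads to asymptotic formulas for their discord [12]. These results on random states concern a typical state, not the worst input of a given gate.

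The closest precedents for a worst-case statement concern pure inputs. Chen *et al.* [13] determined when one gate can entangle every product vector, and in [14] a random gate was shown to do so almost maximally. No gate can entangle all mixed product states other than the maximally mixed one, because of absolute separability. We show that for discord both results do have mixed-state counterparts. Theorem 1 gives the exact number of gates needed in every dimension. Theorem 2 shows that one gate is asymptotically optimal for every zero-discord input, however close to maximally mixed.

Sec. II gives the motivation and Sec. III the pre-requisites. The results are in Sec. IV, their practical implications in Sec. V, and concluding remarks in Sec. VI. Two longer arguments are placed in the appendices.

## II. Motivation

A gate tailored to its input can be used only if the input is known. It is therefore natural to ask how short a fixed list of gates can serve all inputs. Moreover, positive discord is a weak guarantee, since the amount may be negligible. The appropriate benchmark is the discord that the best tailored gate would produce.

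## III. Mathematical Pre-requisites

### A. Quantum Discord

The system is $\mathbb C^m\otimes\mathbb C^n$ with $m,n\ge2$ and $d=mn$. The first factor, $A$, is measured. Logarithms are natural, and $C$ denotes an absolute constant that may change from line to line. The discord is

$$
\mathbb D(\rho)=S(\rho_A)-S(\rho)+\inf\sum_i p_iS(\rho_{B|i}), \tag{1}
$$

where the infimum is over rank-one POVMs on $A$, with outcome probabilities $p_i$ and conditional states $\rho_{B|i}$. All our statements and proofs also hold if only orthogonal measurements are allowed.

A Hermitian operator is *classical-quantum* (CQ) if it commutes with all $|e_i\rangle\langle e_i|\otimes I$ for some orthonormal basis $\{e_i\}$. A state has $\mathbb D(\rho)=0$ exactly when it is CQ [2]. *Quantum-classical* (QC) operators are defined by exchanging the parties. Both kinds have an orthonormal eigenbasis of product vectors.

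The geometric discord [15] is $\mathbb D_G(\rho)=\min_\chi\|\rho-\chi\|_2^2$, where $\chi$ runs over CQ states.

### B. Bloch Vector Representation

A two-qubit state is written as

$$
\rho=\tfrac14\Big(I+\vec a\cdot\vec\sigma\otimes I+I\otimes\vec b\cdot\vec\sigma+\sum_{i,j}T_{ij}\,\sigma_i\otimes\sigma_j\Big).
$$

It is CQ exactly when $\vec a=\alpha\vec u$ and $T=\vec u\,\vec c^{\,\mathsf T}$ for some unit vector $\vec u$, scalar $\alpha$ and vector $\vec c$. Hence a state with $\operatorname{rank}T\ge2$ is neither CQ nor QC.

### C. Truncated Relative Entropy

Let $f\ge0$ be a function of mean $\langle f\rangle=1$ on a finite probability space. For $1\le t\le\infty$, define the nonnegative convex function

$$
\varphi_t(x)=x\ln\min(x,t)-\min(x,t)+1,
$$

and put

$$
\Phi_t(f)=\langle\varphi_t(f)\rangle,\qquad
E_\gamma(f)=\langle(f-\gamma)_+\rangle,\qquad
R_t(f)=\int_t^\infty E_\gamma(f)\,\frac{d\gamma}{\gamma}.
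$$

Then $\Phi_\infty(f)=\langle f\ln f\rangle$ is a relative entropy. Since $\partial_t\varphi_t(x)=(x-t)_+/t$, we have

$$
\Phi_\infty=\Phi_t+R_t, \tag{2}
$$

a form of a standard integral representation [16]. The slope of $\Phi_t$ as a function of $\ln t$ is $E_t$, so this function is nonnegative, nondecreasing and concave. Therefore, for $1<s\le t<\infty$,

$$
\Phi_s\ge\frac{\ln s}{\ln t}\,\Phi_t,\qquad E_s\le\frac{\Phi_t}{\ln s}. \tag{3}
$$

The *spectral density* of a state with eigenvalues $\lambda_1,\dots,\lambda_d$ is $f(x)=d\lambda_x$, with the uniform measure on $x$. It satisfies $\Phi_\infty(f)=\ln d-S(\rho)$. We write

$$
\Phi(\rho):=\Phi_m(f)=\sum_x\lambda_x\ln\min(d\lambda_x,m)+\sum_x\Big(\lambda_x-\frac1n\Big)_+ . \tag{4}
$$

This quantity vanishes only at $I/d$.

## IV. Characterizing Quantum Discord Under Fixed Global Unitaries

### A. Universal Families

**Definition.** *Unitaries $U_1,\dots,U_N$ form a universal family if every CQ state $\rho\ne I/d$ satisfies $\mathbb D(U_j\rho U_j^\dagger)>0$ for some $j$. The least size of a universal family is $N(m,n)$.*

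**Theorem 1.** *For all $m,n\ge2$,*

$$
N(m,n)=\begin{cases}
4,&(m,n)=(2,2),\\
3,&(m,n)=(3,2),\\
2,&m=2,\ n\ge3;\quad\text{or } m\ge4,\ n=2;\quad\text{or } m=n=3,\\
1,&\text{otherwise.}
\end{cases}
$$

*Among families of this size, the universal ones form an open set of full Haar measure.*

*Proof.* Spectral projectors of a CQ state are CQ, and a nonzero projector can be normalized to a state. So a family fails to be universal exactly when there is a projector $P\ne0,I$ such that $P$ and all $U_jPU_j^\dagger$ are CQ.

*Upper bounds.* We count dimensions, as was done for product vectors in [13]. Let $X_k$ be the compact semialgebraic set of CQ projectors of rank $k$, where $0<k<d$. It lies in a Grassmannian of real dimension $2q$, with $q=k(d-k)$.

Write $P=\sum_i|e_i\rangle\langle e_i|\otimes P_i$ and fix the ranks $r_i$ of the $P_i$. The $P_i$ account for $2s$ real parameters, where

$$
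s=\sum_ir_i(n-r_i)\le nk-\frac{k^2}{m}=\frac qm .
$$

The $e_i$ with $r_i=0$ matter only through their span, and so do those with $r_i=n$. The basis therefore accounts for a partial flag manifold of dimension $2p$, where $p$ counts the pairs $i<j$ with $(r_i,r_j)\ne(0,0),(n,n)$. Now

$$
q=s+\sum_{i<j}c_{ij},\qquad c_{ij}=r_i(n-r_j)+r_j(n-r_i).
$$

Each pair counted by $p$ has $c_{ij}\ge n$. Indeed, if $r_i\in\{0,n\}$, then $c_{ij}$ is a positive multiple of $n$. Otherwise $r_i\ge1$ and $n-r_i\ge1$, so $c_{ij}\ge(n-r_j)+r_j$. Thus $p\le(q-s)/n$, and maximizing over the ranks gives

$$
\dim X_k\le 2q\Big[1-\Big(1-\frac1m\Big)\Big(1-\frac1n\Big)\Big]. \tag{5}
$$

Equality would require all $r_i$ to equal one value $r$ with $2r(n-r)=n$. Hence (5) is strict when $n\ge3$.

For fixed $P$, the set $\{U:UPU^\dagger\in X_k\}$ has dimension $d^2-2q+\dim X_k$. Projection does not increase semialgebraic dimension [17]. So the families that fail on some $P\in X_k$ form a compact set of dimension at most

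$$
Nd^2+(N+1)\dim X_k-2Nq .
$$

By (5), this is less than $\dim U(d)^N=Nd^2$ whenever

$$
(N+1)\Big(1-\frac1m\Big)\Big(1-\frac1n\Big)>1, \tag{6}
$$

and also when equality holds in (6) and $n\ge3$. The left side increases with $m$ and $n$. Its values in the smallest cases are:

| $(m,n)$ | $(2,2)$ | $(3,2)$ | $(4,2)$ | $(2,3)$ | $(3,3)$ | $(3,4),(4,3)$ |
|---|---|---|---|---|---|---|
| $N$ | 4 | 3 | 2 | 2 | 2 | 1 |
| left side of (6) | 5/4 | 4/3 | 9/8 | 1 | 4/3 | 1 |

This proves all the upper bounds and the claim about Haar measure.

*One gate fails if $\min(m,n)=2$ or $m=n=3$.* The product vectors form a projective variety of complex dimension $m+n-2$ in $\mathbb{CP}^{d-1}$. In these cases $2(m+n-2)\ge d-1$, so the variety meets each of its unitary images, as shown in [13]. Some pure product state therefore stays a product state.

*Three gates fail for two qubits.* Under the standard covering $SU(4)\to SO(6)$, conjugation of traceless Hermitian matrices is equivalent to the action on $\Lambda^2\mathbb R^6$. Local unitaries act by separate rotations on the two summands of a splitting $\mathbb R^6=\mathbb R^3_A\oplus\mathbb R^3_B$. By Schur's lemma, the operators $I\otimes\vec b\cdot\vec\sigma$ correspond to $\Lambda^2\mathbb R^3_B$. Likewise $\vec u\cdot\vec\sigma\otimes\vec c\cdot\vec\sigma$ corresponds to a fixed nonzero multiple of $\vec u\wedge\vec c$, for $\vec u\in\mathbb R^3_A$ and $\vec c\in\mathbb R^3_B$.

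If a two-dimensional subspace $L$ meets $\mathbb R^3_B$ nontrivially, its bivector has the form $(\vec u+\vec c\,')\wedge\vec c$ with $\vec c,\vec c\,'\in\mathbb R^3_B$. The corresponding operator $H_L\neq0$ is then CQ.

Given three gates, adjust their phases so that they lie in $SU(4)$, and let $O_1,O_2,O_3$ be their images. Put $L_0=\mathbb R^3_B$ and $L_j=O_j^{-1}L_0$. We claim that some two-dimensional $L$ meets all four spaces nontrivially.

Suppose first that they are pairwise complementary. Then $L_2$ and $L_3$ are the graphs of invertible maps $\Lambda_2,\Lambda_3:L_0\to L_1$. The real $3\times3$ matrix $\Lambda_3^{-1}\Lambda_2$ has a real eigenvector $v$. The plane $L=\operatorname{span}(v,\Lambda_2v)$ contains $v$, $\Lambda_2v$, $v+\Lambda_2v$ and $v+\Lambda_3v$, as required. The general case follows by approximation and compactness of the Grassmannian.

For small $\epsilon>0$, the state $I/4+\epsilon H_L$ and its three images are therefore all CQ.

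*Two gates fail for $(m,n)=(3,2)$.* This is a topological obstruction on projectors of rank three. It is proved in Appendix A. $\blacksquare$

In particular, $I/d$ is the only absolute CQ state in every dimension. For two qubits this is the result of [5,6]. Exchanging the parties gives the number $N(n,m)$ for QC states. The two directions can also be treated together.

**Corollary 1.** *The least size of a family that takes every CQ or QC state other than $I/d$, under at least one of its members, to a state that is neither CQ nor QC is $\max\{N(m,n),N(n,m)\}$.*

*Proof.* Such a family is universal in both directions, which gives the lower bound. For the upper bound, repeat the count with $X_k$ replaced by the union of the CQ and QC projectors of rank $k$. Its dimension is the larger of the two dimensions. $\blacksquare$

### B. Amount of Discord Produced by One Gate

**Theorem 2.** *(a) For all $m,n$, every state $\rho$ and every unitary $V$, one has $\mathbb D(V\rho V^\dagger)\le\Phi(\rho)$.*

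*(b) Let $3\le m\le n$. With probability at least $1-m^{-n}$, a Haar-random unitary $U$ has the following property. Every state $\rho$ with an orthonormal product eigenbasis, and so every CQ or QC state, satisfies*

$$
\Big(1-C\,\frac{\ln\ln m}{\ln m}\Big)\Phi(\rho)\le\mathbb D(U\rho U^\dagger)\le\max_V\mathbb D(V\rho V^\dagger)\le\Phi(\rho) \tag{7}
$$

*and*

$$
\Big(1-C\,\frac{\ln^3m}{m}\Big)\Big(\operatorname{Tr}\rho^2-\frac1d\Big)\le\mathbb D_G(U\rho U^\dagger)\le\max_V\mathbb D_G(V\rho V^\dagger)\le\operatorname{Tr}\rho^2-\frac1d . \tag{8}
$$

The errors are multiplicative and depend neither on $n$ nor on $\rho$. Every spectrum occurs among CQ states, so (7) and (8) determine the maximal discord on every unitary orbit asymptotically.

The proof of (b) uses the following lemma, proved in Appendix B. A *product measurement* is a finite POVM $\{c_y|y\rangle\langle y|\}$ in which the $|y\rangle$ are unit product vectors. The *outcome density* of a state $\omega$ is $g(y)=d\langle y|\omega|y\rangle$, with the probability measure $\nu(y)=c_y/d$.

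**Lemma 1.** *There are absolute constants $C_0\ge2$ and $m_0$ such that the following holds for $m_0\le m\le n$, with $\eta=C_0(\ln m)/m\le1/25$. With probability at least $1-m^{-n}$ over $U$, for every $\rho$ with an orthonormal product eigenbasis and every product measurement, the spectral density $f$ of $\rho$ and the outcome density $g$ of $\omega=U\rho U^\dagger$ satisfy:*

1. $\langle(g-1)^2\rangle\le C\,\dfrac{\ln^3m}{m}\,\langle(f-1)^2\rangle$;
2. $\Phi_8(g)\le C\,\Phi_m(f)/\ln m$;
3. $R_8(g)\le R_{2/\eta}(f)+C\,\Phi_m(f)/\ln m$;
4. $\omega_A\le6\eta I$.

*Proof of Theorem 2.* (a) Let $\omega=V\rho V^\dagger$, with spectral density $f$. Let $\omega'$ be obtained by dephasing $A$ in any basis $\{e_i\}$, and let $f'$ be its spectral density. The entropy of the measurement outcomes is at least $S(\omega_A)$, so

$$
\mathbb D(\omega)\le S(\omega')-S(\omega)=\Phi_\infty(f)-\Phi_\infty(f').
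$$

Fix $\gamma\ge1$. Let $P$, of rank $k$, be the spectral projector of $\omega$ for eigenvalues above $m\gamma/d$. Let $Q$ project onto the sum of the spaces $(|e_i\rangle\langle e_i|\otimes I)\operatorname{ran}P$. Then $Q\ge P$, $\operatorname{rank}Q\le mk$, and $Q$ is unchanged by the dephasing. Hence

$$
E_\gamma(f')\ge\operatorname{Tr}Q\Big(\omega'-\frac\gamma d\Big)\ge\operatorname{Tr}P\omega-\frac{m\gamma k}{d}=E_{m\gamma}(f).
$$

Integration gives $\Phi_\infty(f')\ge R_1(f')\ge R_m(f)$. Part (a) now follows from (2).

(b) The upper bounds follow from (a) and from choosing $\chi=I/d$. For $m<m_0$ the lower bounds are trivial once $C$ is large enough. So let $m\ge m_0$, take $U$ as in Lemma 1, and put $\omega=U\rho U^\dagger$. Equation (1) can be written as

$$
\mathbb D(\omega)=\Phi_\infty(f)-[\ln m-S(\omega_A)]-\sup\sum_ip_i\,[\ln n-S(\omega_{B|i})]. \tag{9}
$$

To bound the last term, follow a rank-one POVM $\{c_i|v_i\rangle\langle v_i|\}$ on $A$ by a measurement of $B$ in an eigenbasis of $\omega_{B|i}$. This is a product measurement, and its outcome density obeys

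$$
\Phi_\infty(g)=\sum_ip_i\ln\frac{p_i}{c_i/m}+\sum_ip_i[\ln n-S(\omega_{B|i})].
$$

The first sum is a relative entropy, so it is nonnegative. By (2) and items 2 and 3 of the lemma, the supremum in (9) is at most $R_{2/\eta}(f)+C\Phi_m(f)/\ln m$.

To bound the middle term, let $g_A$ be $m$ times the eigenvalues of $\omega_A$, with the uniform measure. Item 4 gives $g_A\le t:=6C_0\ln m$. Let $g$ be the outcome density for the product of an eigenbasis of $\omega_A$ with any basis of $B$. Then $g_A$ is the average of $g$ over the outcome on $B$. By (3), Jensen's inequality and item 2,

$$
\ln m-S(\omega_A)=\Phi_t(g_A)\le\frac{\ln t}{\ln8}\,\Phi_8(g_A)\le\frac{\ln t}{\ln8}\,\Phi_8(g)\le C\,\frac{\ln\ln m}{\ln m}\,\Phi_m(f).
$$

Since $1<2/\eta\le m$, equations (2) and (3) also give

$$
\Phi_\infty(f)-R_{2/\eta}(f)=\Phi_{2/\eta}(f)\ge\frac{\ln(2/\eta)}{\ln m}\,\Phi_m(f).
$$

Inserting these three estimates into (9) proves (7).

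For (8), let $\chi$ be any CQ state, and let $g$ be the outcome density of $\omega$ in a product eigenbasis of $\chi$. Keeping only the off-diagonal entries in that basis,

$$
\|\omega-\chi\|_2^2\ge\frac{\langle(f-1)^2\rangle-\langle(g-1)^2\rangle}{d}.
$$

Since $\langle(f-1)^2\rangle/d=\operatorname{Tr}\rho^2-1/d$, item 1 completes the proof. $\blacksquare$

### C. Illustrations

*Weakly polarized states.* If all eigenvalues are at most $1/n$, then $\Phi(\rho)=\ln d-S(\rho)$. This is the purity bound of [9], which is thus asymptotically attained by one gate on this whole class of zero-discord inputs. For every other spectrum, $\Phi(\rho)$ is strictly smaller than the purity bound.

*Pure states.* Here $\Phi=\ln m+1-1/n$, while the true maximum for $m\le n$ is $\ln m$. The relative error in (7) is therefore of the best possible order, apart from the factor $\ln\ln m$.

*Two qubits.* Let $W$ be the swap and $V_\theta=\cos\theta\,I+i\sin\theta\,W$.

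**Theorem 3.** *For every CQ or QC two-qubit state $\rho\ne I/4$, at least one of the gates*

$$
V_{\pi/8},\qquad V_{\pi/4},\qquad V_{\pi/4}\,(I\otimes e^{i\pi\sigma_1/4}),\qquad V_{\pi/4}\,(I\otimes e^{i\pi\sigma_3/4}) \tag{10}
$$

*produces a state whose correlation matrix has rank at least two. In particular, these gates form a universal family of least size.*

*Proof.* We have $V_\theta\rho V_\theta^\dagger=\cos^2\theta\,\rho+\sin^2\theta\,W\rho W+i\sin\theta\cos\theta\,[W,\rho]$ and $W=\frac12(I+\sum_k\sigma_k\otimes\sigma_k)$. The new correlation matrix is therefore

$$
T'=T_s+\cos2\theta\;T_a+\sin2\theta\;\Omega,\qquad \Omega_{ij}=-\tfrac12\sum_k\epsilon_{ijk}(a_k-b_k),
$$

where $T_s$ and $T_a$ are the symmetric and antisymmetric parts of $T$.

Two real matrices of rank at most one with the same symmetric part are equal or are transposes of each other. This follows from unique factorization of their common quadratic form. So if $T$ and $T'$ both have rank at most one, then

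$$
\cos2\theta\;T_a+\sin2\theta\;\Omega=\pm T_a .
$$

Suppose all four outputs have correlation rank at most one. The second gate gives $\Omega=\pm T_a$. The first gives $T_a+\Omega=\pm\sqrt2\,T_a$, with an independent sign. Hence $T_a=\Omega=0$. As $\rho$ is CQ or QC, it follows that $\vec a=\vec b=\alpha\vec u$ and $T=\beta\,\vec u\vec u^{\mathsf T}$ for a unit vector $\vec u$.

The local factor in each of the last two gates replaces $\vec b$ by $O\vec b$ and $T$ by $TO^{\mathsf T}$, where $O$ is a quarter turn about axis 1 or axis 3. Up to nonzero constants, the axial vectors of $\Omega$ and $T_a$ become $\alpha(\vec u-O\vec u)$ and $\beta\,\vec u\times O\vec u$. They are orthogonal, so $\Omega=\pm T_a$ forces both to vanish. For at least one of the two quarter turns, $O\vec u\ne\pm\vec u$. Thus $\alpha=\beta=0$ and $\rho=I/4$. $\blacksquare$

## V. Practical Implications

In the remote state preparation protocol of [3], the figure of merit of a two-qubit resource is $\mathcal F=(\mu_2+\mu_3)/2$, where $\mu_1\ge\mu_2\ge\mu_3$ are the eigenvalues of $T^{\mathsf T}T$. It vanishes on zero-discord states. Reference [5] proposed a preparatory phase in which a state-dependent global unitary is applied to the resource.

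Creating discord is not sufficient for this purpose, because a discordant state can have $\operatorname{rank}T=1$. Theorem 3 gives the rank condition directly. Writing $U_1,\dots,U_4$ for the gates (10), there is a constant $c>0$ such that every CQ or QC state satisfies

$$
\frac14\sum_{j=1}^4\mathcal F(U_j\rho U_j^\dagger)\ge c\,\Big(\operatorname{Tr}\rho^2-\frac14\Big). \tag{11}
$$

Indeed, the left side is continuous and homogeneous of degree two in $\rho-I/4$. By Theorem 3 it is positive at every nonzero point of the closed cone of traceless CQ or QC operators. It therefore has a positive minimum on the unit sphere of that cone.

The preparatory phase thus needs only a device with four fixed settings. By Theorem 1, no device with three unitary settings gives $\mathcal F>0$ for all nontrivial zero-discord resources.

## VI. Conclusion

At most four fixed global unitaries are needed to create discord from every zero-discord state other than the maximally mixed one, and we have found the exact number in each dimension. One gate suffices precisely when a universal entangler exists. In large dimension, one gate also produces nearly as much discord as the best gate tailored to the input.

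Beyond two qubits, the gates found here are generic rather than explicit. The constants in Theorem 2(b) have not been optimized, so it is informative only for large $m$. Efficient constructions, and the maximal entropic discord when the larger subsystem is measured, are left open.

## Appendix A

*Part of the proof of Theorem 1: two gates fail for $(m,n)=(3,2)$.*

Let $G$ be the Grassmannian of rank-three projectors on $\mathbb C^6$, of real dimension 18. The involution $\tau(P)=I-P$ is free. Let $\pi:G\to G'=G/\tau$ be the quotient map.

We use standard facts about double covers and local coefficients [18], and the following facts from Schubert calculus [19].

- $H^*(G;\mathbb Z)$ is free on classes $s_\lambda$ of degree $2|\lambda|$, where $\lambda$ is a partition in a $3\times3$ box.
- Since $\tau$ exchanges the tautological and quotient bundles, $\tau^*s_\lambda=(-1)^{|\lambda|}s_{\lambda'}$, where $\lambda'$ is the transposed partition.
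- The bases $(s_3,s_{21},s_{111})$ and $(s_{33},s_{321},s_{222})$ are dual under the intersection pairing.
- $\langle s_{21}^3,[G]\rangle=2$, the Littlewood–Richardson coefficient $c^{321}_{21,21}$.

Let $Y$ be the space of unordered triples $\{(e_i,v_i)\}$, where the $e_i$ are mutually orthogonal lines in $\mathbb C^3$ and the $v_i$ are lines in $\mathbb C^2$. The permutation action on ordered triples is free, so $Y$ is a closed manifold of dimension 12. Define

$$
h:Y\to G,\qquad h=\sum_i|e_i\rangle\langle e_i|\otimes|v_i\rangle\langle v_i| .
$$

Its values are CQ. It intertwines $\tau$ with the free involution $v_i\mapsto v_i^\perp$, and so descends to a map $h':Y'\to G'$ of the quotients. Let $\xi\in H^6(G';\mathbb F_2)$ be the Poincaré dual of $h'_*[Y']$. Since $Y\to Y'$ is the pullback of $\pi$, the class $\pi^*\xi$ is dual to $h_*[Y]$. We show that $\xi^3\ne0$.

**Step 1: $\pi^*\xi=s_{21}$ modulo 2.**

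Every $P\in h(Y)$ has $\operatorname{Tr}_BP=I$. Its range can therefore neither contain $|1\rangle\otimes\mathbb C^2$ nor be orthogonal to it. These two conditions define Schubert varieties of classes $s_{33}$ and $s_{222}$. So both of these classes pair to zero with $h_*[Y]$.

Use the bases $|1\rangle,|2\rangle,|3\rangle$ and $|{\uparrow}\rangle,|{\downarrow}\rangle$, with $|\pm\rangle=(|{\uparrow}\rangle\pm|{\downarrow}\rangle)/\sqrt2$. Put

$$
F_1=\operatorname{span}(|1{\uparrow}\rangle),\qquad F_3=\operatorname{span}(|1{\uparrow}\rangle,|1{\downarrow}\rangle,|3{+}\rangle),\qquad F_5=|2{\uparrow}\rangle^\perp .
$$

The class $s_{321}$ is represented by

$$
\Sigma=\{P:\ F_1\subset\operatorname{ran}P\subset F_5,\ \dim(\operatorname{ran}P\cap F_3)\ge2\}.
$$

This is a Plücker hyperplane section of $\mathrm{Gr}(2,F_5/F_1)$. It has real dimension 6 and is singular only where $\operatorname{ran}P=F_3$.

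Let $P\in h(Y)\cap\Sigma$. From $\operatorname{Tr}_BP=I$ we get $P|1{\downarrow}\rangle=0$ and $P|2{\downarrow}\rangle=|2{\downarrow}\rangle$. Thus

$$
\operatorname{ran}P=\operatorname{span}(|1{\uparrow}\rangle,|2{\downarrow}\rangle,|3v\rangle), \tag{A1}
$$

and the condition on $F_3$ forces $v=+$. This is a smooth point of $\Sigma$. It has exactly one preimage in $Y$: the operators $\operatorname{Tr}_B[P(I\otimes\sigma_j)]$ have the $e_i$ as joint eigenvectors, and their joint eigenvalues are the Bloch vectors of the $v_i$, which are distinct.

To check transversality, write a tangent vector of $Y$ at this point as $\delta e_i=Ze_i$ and $\delta v_i\perp v_i$, with $Z$ anti-Hermitian and zero on the diagonal. If its image $\delta P$ is tangent to $\Sigma$, then both of the vectors

$$
\begin{aligned}
\delta P|1{\uparrow}\rangle&=Z_{21}|2{\uparrow}\rangle+\tfrac1{\sqrt2}Z_{31}|3{-}\rangle+|1\rangle|\delta v_1\rangle,\\
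\delta P|2{\uparrow}\rangle&=-Z_{12}|1{\uparrow}\rangle-\tfrac1{\sqrt2}Z_{32}|3{+}\rangle+\langle\delta v_2|{\uparrow}\rangle\,|2{\downarrow}\rangle
\end{aligned}
$$

vanish. Hence $Z=0$ and $\delta v_1=\delta v_2=0$. On the projective line (A1), the Plücker equation of $\Sigma$ is $\langle-|v\rangle=0$. This has a simple zero, so $\delta v_3=0$ as well.

The dimensions are complementary, so there is exactly one intersection and it is transverse. This proves Step 1.

**Step 2: $H^5(G';\mathbb F_2)=0$, and $\pi^*$ is injective on $H^6(G';\mathbb F_2)$.**

With coefficients in $\mathbb F_2$, the double cover has the exact sequence

$$
H^{k-1}(G')\xrightarrow{\,w\,}H^k(G')\xrightarrow{\pi^*}H^k(G)\xrightarrow{\mathrm{tr}}H^k(G')\xrightarrow{\,w\,}H^{k+1}(G').
$$

Here $w$ is multiplication by the class of the cover, and the transfer satisfies $\pi^*\mathrm{tr}=1+\tau^*$. The odd cohomology of $G$ vanishes. So $H^{2j+1}(G')=wH^{2j}(G')$, and this group is zero whenever $\mathrm{tr}$ is onto in degree $2j$.

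The map $v\mapsto I\otimes|v\rangle\langle v|$ from $S^2$ to $G$ intertwines the antipodal map with $\tau$. It pulls $s_1$ back to three times a generator, which is nonzero modulo 2. The map $H^2(\mathbb{RP}^2)\to H^2(S^2)$ is zero, so $s_1$ is not in the image of $\pi^*$. It follows that $H^2(G')$ is spanned by $w^2$ and that $\mathrm{tr}\,s_1\ne0$. Thus $\mathrm{tr}$ is onto in degree 2, and $H^3(G')=0$.

Consequently $\pi^*$ is injective in degree 4. Its image lies in the $\tau$-invariant subspace $\{0,s_2+s_{11}\}$, and $s_2+s_{11}=\pi^*\mathrm{tr}\,s_2$. So $\mathrm{tr}$ is onto in degree 4, and $H^5(G')=0$. Injectivity in degree 6 follows.

**Step 3: $\xi^3\ne0$.**

By Step 2 and the Bockstein sequence, $H^6(G';\mathbb Z)$ has no element of order two. Since $\tau^*s_{21}=-s_{21}$ and $\mathrm{tr}\circ\tau^*=\mathrm{tr}$, the integral transfer satisfies $2\,\mathrm{tr}\,s_{21}=0$. Hence $\mathrm{tr}\,s_{21}=0$.

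Let $\widetilde{\mathbb Z}$ be the sign local system of the cover. The sequence $0\to\widetilde{\mathbb Z}\to\pi_*\mathbb Z\to\mathbb Z\to0$ gives the exact sequence

$$
H^6(G';\widetilde{\mathbb Z})\xrightarrow{\pi^*}H^6(G;\mathbb Z)\xrightarrow{\mathrm{tr}}H^6(G';\mathbb Z).
$$

So $s_{21}=\pi^*x$ for some $x\in H^6(G';\widetilde{\mathbb Z})$. By Steps 1 and 2, $x$ reduces to $\xi$ modulo 2.

As $\tau^*s_{333}=-s_{333}$, the involution reverses orientation, and $\widetilde{\mathbb Z}$ is the orientation system of $G'$. The class $x^3\in H^{18}(G';\widetilde{\mathbb Z})$ therefore takes an integer value on $[G']$, and

$$
2\langle x^3,[G']\rangle=\langle s_{21}^3,[G]\rangle=2 .
$$

This value is odd, so $\xi^3\ne0$.

**Step 4: conclusion.**

Conjugation by $U(6)$ acts on $G'$, and it acts trivially on cohomology because the group is connected. The class $\xi$ therefore restricts to zero on the complement of $h'(Y')$ and on the complement of each of its translates. If three such open complements covered $G'$, the relative cup product would give $\xi^3=0$.

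Hence, for any $U_1$ and $U_2$, the set $h'(Y')$ and its translates by $U_1^{-1}$ and $U_2^{-1}$ have a common point $\{P,I-P\}$. Then $P$, $U_1PU_1^\dagger$ and $U_2PU_2^\dagger$ are all CQ. $\blacksquare$

## Appendix B

*Proof of Lemma 1.* We use two published results.

*Concentration* [20]. There is an absolute $c>0$ such that every function $F:U(d)\to\mathbb R$ that is $L$-Lipschitz in the Hilbert–Schmidt norm satisfies $\Pr(|F-\mathbb EF|>t)\le2e^{-cdt^2/L^2}$ under Haar measure.

*Partition theorem* [21, Cor. 1.5]. If $\sum_i|u_i\rangle\langle u_i|=I$ and $\|u_i\|^2\le\delta$, then for each positive integer $r$ the vectors can be split into $r$ classes, each with $\|\sum|u_i\rangle\langle u_i|\|\le(r^{-1/2}+\delta^{1/2})^2$. The same holds if the total sum is at most $I$, by adding short vectors and discarding them afterwards.

**Step 1: a uniform estimate for $U$.**

This is a net argument in the manner of [10,14]. Call $M$ *$k$-admissible* if it is a sum of $k$ projectors onto product vectors and $\|M\|\le4$. We claim that, with probability at least $1-m^{-n}$,

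$$
\Big|\sqrt{\operatorname{Tr}M'UMU^\dagger}-\sqrt{kl/d}\Big|\le\sqrt{\eta(k+l)} \tag{B1}
$$

for all $k,l\ge1$, all $k$-admissible $M$ and all $l$-admissible $M'$.

For a fixed pair, $F(U)=\|M'^{1/2}UM^{1/2}\|_2$ is 4-Lipschitz and $\mathbb EF^2=kl/d$. Concentration bounds its variance by $C/d$, so $|\mathbb EF-\sqrt{kl/d}|\le C/\sqrt d$.

Using the usual volumetric nets on the two local spheres, divide the product projectors into at most $(Cm)^{2(m+n)}\le m^{C_1n}$ cells of trace-norm diameter at most $1/m$. For each $k$-tuple of cells that contains an admissible tuple, choose one such tuple as its representative. Replacing $M$ and $M'$ by their representatives changes $F^2$ by at most $4(k+l)/m$, and hence $F$ by at most $2\sqrt{(k+l)/m}$.

For large $C_0$, these two errors together are at most $\frac12\sqrt{\eta(k+l)}$. Apply concentration with $t=\frac12\sqrt{\eta(k+l)}$ to all pairs of representatives. The total failure probability is at most

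$$
\sum_{k,l\ge1}2\,m^{-(cC_0/64-C_1)\,n(k+l)}\le m^{-n}
$$

when $C_0$ is large enough. This proves the claim. Choose $m_0$ so that $\eta\le1/25$ for $m\ge m_0$, and fix $U$ satisfying (B1).

The case $k=l=1$ gives $|\langle y|U|x\rangle|^2\le6\eta$ for all unit product vectors $x,y$. Every squared Schmidt coefficient of $U|x\rangle$ is therefore at most $6\eta$. Averaging over the eigenvectors of $\rho$ proves item 4.

**Step 2: product measurements.**

Let $M$ be $k$-admissible, and let $M'=\sum_yc_y|y\rangle\langle y|\le I$ with unit product vectors $|y\rangle$ and trace $l$. Then

$$
\Big|\operatorname{Tr}M'UMU^\dagger-\frac{kl}d\Big|\le2\sqrt{\frac{\eta\,kl(k+l)}d}+\eta(k+l). \tag{B2}
$$

For admissible $M'$ this follows from (B1), and for $M'=0$ it is trivial. Suppose next that all $c_y$ are multiples of $1/r$. Apply the partition theorem to $rc_y$ copies of each vector $|y\rangle/\sqrt r$. This expresses $M'$ as an average of $r$ operators, each admissible or zero. The right side of (B2) is concave in $l$, so (B2) passes to the average. General coefficients are handled by approximation from below.

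Now fix a product eigenbasis $\{|x\rangle\}$ of $\rho$ and a product measurement. The distribution

$$
J(x,y)=\frac{c_y}{d}\,|\langle y|U|x\rangle|^2
$$

has the uniform measure and $\nu$ as its marginals. With $(Ku)(y)=\sum_x|\langle y|U|x\rangle|^2u(x)$, we have $K1=1$ and $g=Kf$. For a set $\mathcal X$ of eigenvectors and a set $\mathcal Y$ of outcomes, of measures $a$ and $b$, inequality (B2) becomes

$$
|J(\mathcal X\times\mathcal Y)-ab|\le2\sqrt{\eta\,ab(a+b)}+\eta(a+b). \tag{B3}
$$

**Step 3: item 1.**

We pass from sets to functions, as in the converse of the expander mixing lemma [22]. The left side of (B3) is also at most $\min(a,b)$. Since $\min\{a,b,\eta(a+b)\}\le\sqrt{2\eta ab}$, we obtain

$$
|J(\mathcal X\times\mathcal Y)-ab|\le\min\{a,\ b,\ 5\sqrt{\eta ab}\}.
$$

Put $K_0u=Ku-\langle u\rangle$, and let $u(x)$ and $v(y)$ be nonnegative functions. For $i\ge0$, let $\alpha_i$ be the length of the interval of $t\ge0$ on which $\Pr(u>t)\in(2^{-i-1},2^{-i}]$. Define $\beta_j$ from $v$ in the same way. Then

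$$
\langle u^2\rangle=\int_0^\infty2t\Pr(u>t)\,dt\ge\tfrac12\sum_i2^{-i}\alpha_i^2,
$$

and similarly for $v$. Write $u$ and $v$ as integrals of the indicators of their level sets, and apply Cauchy–Schwarz for each value of $i-j$:

$$
\begin{aligned}
|\langle v\,K_0u\rangle|&\le\sum_{i,j}\alpha_i\beta_j\,2^{-(i+j)/2}\min\{5\sqrt\eta,\,2^{-|i-j|/2}\}\\
&\le2\sqrt{\langle u^2\rangle\langle v^2\rangle}\,\sum_{r\in\mathbb Z}\min\{5\sqrt\eta,\,2^{-|r|/2}\}.
\end{aligned}
$$

The last sum is at most $C\sqrt\eta\ln(1/\eta)$. Splitting real functions into positive and negative parts gives, for every real $u$,

$$
\langle(K_0u)^2\rangle\le C\,\frac{\ln^3m}{m}\,\langle u^2\rangle. \tag{B4}
$$

Item 1 is the case $u=f-1$.

**Step 4: item 2.**

For $z\ge-1$ we have $\varphi_8(1+z)\le(\ln8)\min(z^2,|z|)$. If $z=z_1+z_2$, comparing $|z_1|$ with $|z_2|$ shows that $\min(z^2,|z|)\le4z_1^2+2|z_2|$.

Put $u_1=\min(f,\sqrt m)-1$ and $u_2=(f-\sqrt m)_+$. Then $g-1=K_0u_1+K_0u_2$, and so

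$$
\Phi_8(g)\le C\langle(K_0u_1)^2\rangle+C\langle|K_0u_2|\rangle .
$$

On $(0,\sqrt m]$ we have $\varphi_m''\ge1/\sqrt m$, and $\varphi_m$ increases beyond 1. Hence $\langle u_1^2\rangle\le2\sqrt m\,\Phi_m(f)$. By (3),

$$
\langle|K_0u_2|\rangle\le2E_{\sqrt m}(f)\le\frac{4\,\Phi_m(f)}{\ln m}.
$$

Together with (B4), these bounds give

$$
\Phi_8(g)\le C\Big(\frac{\ln^3m}{\sqrt m}+\frac1{\ln m}\Big)\Phi_m(f)\le\frac{C\,\Phi_m(f)}{\ln m}.
$$

**Step 5: item 3.**

Fix $\gamma\ge8$. Let $\mathcal Y=\{g>\gamma\}$ have measure $b$, and let $\mathcal X_t=\{f>t\}$ have measure $a_t$. Then $\int_0^\infty a_t\,dt=1$ and

$$
E_\gamma(g)=\int_0^\infty J(\mathcal X_t\times\mathcal Y)\,dt-\gamma b .
$$

Bound the integrand in three ranges:

- by $b$ for $t\le\gamma/4$;
- by $2a_tb+2\eta(a_t+b)$, which follows from (B3), for $\gamma/4<t\le\gamma/(4\eta)$;
- by $a_t$ for $t>\gamma/(4\eta)$.

The total coefficient of $b$ is at most $\gamma/4+2+\gamma/2-\gamma\le0$. Therefore

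$$
E_\gamma(g)\le E_{\gamma/(4\eta)}(f)+2\eta\int_{\gamma/4}^{\gamma/(4\eta)}a_t\,dt .
$$

Integrate against $d\gamma/\gamma$ over $[8,\infty)$. In the double integral only $t\ge2$ occurs, and for fixed $t$ the variable $\gamma$ lies in $[4\eta t,4t]$. Hence

$$
R_8(g)\le R_{2/\eta}(f)+2\eta\ln(1/\eta)\,E_2(f).
$$

By (3), $E_2(f)\le\Phi_m(f)/\ln2$. Since $\eta\ln(1/\eta)\le C/\ln m$, item 3 follows. $\blacksquare$
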